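\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\U}{\mathbin{\mathsf U}}
\newcommand{\Sn}{\mathbin{\mathsf S}}
\newcommand{\C}{\mathsf C}
\newcommand{\UT}{\mathsf{UT}}
\newcommand{\MTL}{\mathsf{MTL}}
\newcommand{\MITL}{\mathsf{MITL}}
\newcommand{\CTMTL}{\mathsf{CTMTL}}
\newcommand{\CTMITL}{\mathsf{CTMITL}}
\newcommand{\TPTL}{\mathsf{TPTL}}
\newcommand{\EXP}{\mathsf{EXPSPACE}}
\newcommand{\Fw}{\mathbf F_{\omega^\omega}}
\newcommand{\Oc}{\mathcal O}
\newcommand{\N}{\mathbb N}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\cpy}{\mathit{copy}}

\title{The Decidability Frontier of Metric Temporal Logic with Counting and Regular Modalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

Metric Temporal Logic ($\MTL$) stays decidable over finite timed words when
counting modalities are added, and several larger decidable extensions are
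known. We determine how far such extensions can go. We consider all
\emph{regular} modalities, that is, those definable in monadic second-order
logic with time constraints measured from the current point. We give a
decidable semantic condition for such a modality to be punctual in the future
or in the past. As our main result, we show that $\MITL$ extended with any
finite set of regular modalities has $\EXP$-complete satisfiability if neither
direction is punctual, $\Fw$-complete satisfiability if exactly one is, and
undecidable satisfiability if both are. In particular, $\MTL$ has a greatest
decidable extension by regular modalities. We also classify the counting
modalities given by arbitrary constraints on the counts, regular or not.

\section{Introduction}

The logic $\MTL$ attaches time intervals to the until modality. Its
satisfiability is decidable over finite timed words \cite{OW07}, and becomes
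undecidable when since is added with arbitrary intervals \cite{AH93}.
Forbidding singular intervals gives $\MITL$, which is $\EXP$-complete
\cite{AFH96}. Krishna, Madnani and Pandya \cite{KMP16} added two counting
modalities, $\C$ and $\UT$, and proved that the resulting logic $\CTMTL$ is
decidable, even with non-punctual since. They placed its non-punctual variant
$\CTMITL$ in 2-$\EXP$ and left the exact complexity open.

Later work added rational expressions \cite{KMP17}, and freeze quantifiers whose
intervals are non-adjacent in both directions \cite{KMMP21} or in one
\cite{KMNP24}. The last of these logics is presented in \cite{KMNP24} as the
most expressive Boolean-closed decidable timed logic known. Each result gives a
syntactic restriction that is sufficient for decidability. We ask for a
condition that is also necessary.

\smallskip\noindent\emph{An Example}. A specification of a server might refer
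to the following facts.
\begin{itemize}
\item At least five requests arrived in the last time unit. This modality can
be added to $\MITL$ or to $\MTL$ without changing the complexity.
\item The number of requests in the last time unit is even. We shall see that
this makes $\MITL$ $\Fw$-complete and $\MTL$ undecidable.
\item The next time unit contains more requests than grants. This makes even
$\MITL$ undecidable.
\end{itemize}

Our first main result is a trichotomy for regular modalities
(Theorem~\ref{thm:main}). A modality is punctual at distance $j$ if its value
can be changed, at many instants in many unit intervals, by slightly moving the
events that lie exactly $j$ time units away. The complexity of satisfiability
depends only on the signs of the distances at which this happens. The decidable
cases contain the logics above and define languages that none of them defines
(Proposition~\ref{prop:strict}). As a special case, $\CTMITL$ with past is
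$\EXP$-complete.

Our second main result drops regularity for counting modalities
(Theorem~\ref{thm:count}). Thresholds and congruences are the only constraints
on counts that keep the logic decidable.

\section{Timed Logics and Their Modalities}

A timed word over a finite set $\Sigma$ of propositions is a finite nonempty
sequence $\rho=(\sigma_1,t_1)\dots(\sigma_n,t_n)$ with
$\sigma_i\subseteq\Sigma$ and real timestamps $t_1\le\dots\le t_n$. Our logics
are invariant under translations of time, and a dummy proposition removes empty
letters, so this agrees with \cite{KMP16}. A formula is satisfiable if it holds
at the first position of some timed word. Constants are written in binary.

\subsection*{Metric Temporal Logic with Counting}

Let $I$ be an interval with endpoints in $\N\cup\{\infty\}$. The formula
$\varphi_1\U_I\varphi_2$ holds at $i$ if $\varphi_2$ holds at some $i'>i$ with
$t_{i'}-t_i\in I$, and $\varphi_1$ holds strictly between $i$ and $i'$. Its
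mirror image is $\Sn_I$, and $\Diamond_I,\Box_I$ are defined as usual. The logic
$\MTL$ has $\U_I$ for all $I$. The logic $\MITL$ has $\U_I$ and $\Sn_I$ for
non-singular $I$.

The formula $\C_I^{\ge n}\varphi$ says that $\varphi$ holds at $n$ or more
positions with timestamp in $t_i+I$. The $\UT$ modalities
$\varphi_1\U_{I,\#\varphi_3\ge n}\varphi_2$ and
$\varphi_1\U_{I,\#\varphi_3<n}\varphi_2$ strengthen until by bounding the number
of $\varphi_3$-positions strictly between $i$ and $i'$. Adding these to $\MTL$
gives $\CTMTL$. Adding them to $\MITL$, with non-singular $I$, gives $\CTMITL$.

We use the following known bounds. A \emph{channel machine} is a finite
automaton that reads from and writes to one unbounded FIFO channel, initially
empty. Reachability of a control state is undecidable for such machines, since
they simulate Turing machines. The machine is \emph{lossy} if messages may
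vanish at any time.

\begin{theorem}\label{thm:known}
(1) Satisfiability of $\MITL$ is $\EXP$-hard \cite{AFH96}.
(2) Control state reachability for lossy channel machines is complete for the
class $\Fw$, which is closed under primitive recursive reductions
\cite{CS08,Sch16}.
\end{theorem}

\subsection*{Regular Modalities}

A \emph{track} is a timed word over $\{1,\dots,k\}$; put
$\Gamma=2^{\{1,\dots,k\}}$. A $k$-ary \emph{modality} $\psi$ gives a truth value
to every position of every track. The formula
$\psi(\varphi_1,\dots,\varphi_k)$ is evaluated on the track that records which
of the $\varphi_a$ hold at each position.

Let $h:\Gamma^*\to M$ be a monoid morphism. We call $h(w)$ the \emph{value} of
$w$. For a set $J$ of times, $h(J)$ is the value of the sequence of letters with
timestamp in $J$. The \emph{marking} of position $i$ is
$\mu=(m^-,\sigma_i,m^+)$, where $m^-$ and $m^+$ are the values of the letters
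with timestamp $t_i$ before and after $i$. Given $K\ge1$, the \emph{view} of $i$
consists of $\mu$ and the values $h(t_i+J)$ for
\[
J=(-\infty,-K),\ \{-K\},\ (-K,-K+1),\ \dots,\ (K-1,K),\ \{K\},\ (K,\infty).
\]

\begin{definition}
A modality $\psi$ is \emph{regular} if there are $K\ge1$ and a morphism $h$ onto
a finite monoid $M$, mapping the letter $\emptyset$ to $1$, such that the truth
value of $\psi$ is a function of the view. These data, with that function, form
a \emph{presentation} of $\psi$.
\end{definition}

The radius $K$ can always be increased. By B\"uchi's theorem, the regular
modalities are those defined by monadic second-order formulae $\theta(x)$ that
use the order, the arguments, and comparisons of $t_y-t_x$ with integers. Here
$x$ is the current point, and quantifiers range over $x$ and the positions where
some argument holds. Thus modalities are relativised, as in the oversampled
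normal form of \cite{KMP16}. A modality that inspects every position is obtained
by passing $\mathit{true}$ as a further argument.

For a family $\Oc$ of regular modalities, $\MITL[\Oc]$ is $\MITL$ extended with
$\Oc$. We assume that a presentation can be computed from the name of a
modality. The family is \emph{small} if, in terms of the length of the name, $K$
is at most exponential, the elements of $M$ have codes of polynomial length, and
$h$, the product and the truth value on a view are computable in exponential
space. Every finite family is small.

\smallskip\noindent\emph{Remark}. The modalities $\U$, $\C$, $\UT$ and their
mirror images form a small family. For $\C^{\ge n}_I$, count up to $n$. For
$\UT$, take $\neg\varphi_1,\varphi_2,\varphi_3$ as arguments, and let the value
of a word record three things:
\begin{itemize}
\item whether it has a $\neg\varphi_1$-letter;
\item its number of $\varphi_3$-letters, capped at $n$;
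\item the least and the greatest capped number of $\varphi_3$-letters before a
$\varphi_2$-letter that no $\neg\varphi_1$-letter precedes, if there is one.
\end{itemize}
This is a morphism to a monoid of size polynomial in $n$, and the view
determines the truth value. Plain until is the case $\#\varphi_3\ge0$.

\section{The Punctuality Trichotomy}

Call the interval $[n,n+1)$ \emph{row} $n$. Let $j\ne0$ be an integer. A
position $i$ of a track is \emph{$j$-critical} for $\psi$ if the truth value at
$i$ changes when all positions with timestamp $t_i+j$ are moved slightly to the
left, or when they are all moved slightly to the right. The move must be too
short to reach another timestamp or another point of $t_i+\mathbb Z$.

\begin{definition}\label{def:punct}
A regular modality is \emph{$j$-punctual} if for every $N$ some track has $N$
rows, each containing $j$-critical positions with $N$ different timestamps. It
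is \emph{future-punctual} if this holds for some $j>0$, and
\emph{past-punctual} if it holds for some $j<0$.
\end{definition}

For example, $\U_{[1,1]}$ is $1$-punctual. A modality that looks only at the
future is never past-punctual. We can now state the main results.

\begin{theorem}\label{thm:main}
Let $\Oc$ be a small family of regular modalities. Satisfiability of
$\MITL[\Oc]$ over finite timed words is
\begin{enumerate}
\item $\EXP$-complete, if no member of $\Oc$ is punctual in either direction;
\item $\Fw$-complete, if some member is punctual in one direction and none is
punctual in the other;
\item undecidable, if some member is future-punctual and some member is
past-punctual.
\end{enumerate}
Without smallness, cases 1 and 2 are still decidable and case 3 is still
undecidable. Punctuality in either direction can be decided from a presentation.
\end{theorem}

Our reduction for case 3 uses no past operator outside $\Oc$. Since $\U_{[1,1]}$
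is future-punctual, we obtain the greatest decidable extension of $\MTL$.

\begin{corollary}
$\MTL$ extended with a family of regular modalities has decidable satisfiability
if and only if no member of the family is past-punctual.
\end{corollary}

Order the truth values by $\mathit{false}<\mathit{true}$. Say that $\psi$ is
\emph{monotone at $j$} if the three values obtained by moving the positions at
$t_i+j$ to the left, leaving them in place, and moving them to the right are
always nondecreasing, or always nonincreasing. Lemma~\ref{lem:inv} shows that
such a modality is not $j$-punctual.

Suppose that $\psi$ depends on time only through positively occurring tests
$t_y-t_x\in I$. If none of its intervals ends at $j$, or none begins at $j$,
then $\psi$ is monotone at $j$. This applies at every $j\ne0$ to $\U$, $\C$ and
$\UT$ with non-singular intervals, and to their mirror images.

\begin{corollary}\label{cor:ct}
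Satisfiability of $\CTMITL$ is $\EXP$-complete, and that of $\CTMTL$ is
$\Fw$-complete. Both statements remain true when the mirror images of $\U$, $\C$
and $\UT$ with non-singular intervals are added.
\end{corollary}

The same observation applies to non-adjacent intervals. In the logics of
\cite{KMP16,KMP17,KMMP21,KMNP24} that are shown there to be decidable, each
formula uses regular modalities that are all monotone at every $j<0$, or all
monotone at every $j>0$. Our decidable cases go further.

\begin{proposition}\label{prop:strict}
Some language is definable in case 1 of Theorem~\ref{thm:main}, but not by any
formula whose modalities are all monotone at every $j<0$, or all monotone at
every $j>0$.
\end{proposition}

Let $R\subseteq\N^k$ be any relation. The formula
$\C^R_I(\varphi_1,\dots,\varphi_k)$ says that the numbers of
$\varphi_a$-positions in $t_i+I$ form a vector in $R$. Call $R$
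\emph{recognisable} if it is a Boolean combination of constraints $x_a\ge n$ and
$x_a\equiv b\pmod n$. Call it a \emph{threshold relation} if the first kind of
constraint suffices.

\begin{theorem}\label{thm:count}
Satisfiability of $\MITL$ extended with $\C^R_I$, for all non-singular $I$, is
$\EXP$-complete if $R$ is a threshold relation, $\Fw$-complete if $R$ is any
other recognisable relation, and undecidable otherwise.
\end{theorem}

We first develop an algebraic test for punctuality. Section~\ref{sec:upper}
proves the upper bounds of Theorem~\ref{thm:main} and
Proposition~\ref{prop:strict}, Section~\ref{sec:lower} the lower bounds, and
Section~\ref{sec:count} Theorem~\ref{thm:count}.

\subsection{Cuts and Frames}

Fix a presentation of $\psi$. A \emph{state} is an element of $M\times M$. A
\emph{cut} is a triple $(l,m,r)\in M^3$. It leads from its \emph{source}
$(l,mr)$ to its \emph{target} $(lm,r)$, and its value is $lmr$. Write
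$a\preceq b$ if some cut leads from $a$ to $b$. This is a preorder, and we
denote the associated equivalence by $\sim$. Equivalent states have the same
product.

A cut is \emph{recurrent} if its source and target are equivalent. Explicitly,
there is $z\in M$ with
\begin{equation}\label{eq:rec}
lmz=l\qquad\text{and}\qquad zmr=r.
\end{equation}
The \emph{trivial} cuts $(l,1,r)$ are recurrent. A sequence of cuts is a
\emph{path for $\pi$} if it leads from $(1,\pi)$ to $(\pi,1)$, each cut starting
where the previous one ends. It is a \emph{weak path for $\pi$} if all these
equalities between states hold up to $\sim$. A non-recurrent cut climbs strictly
in $\preceq$, and therefore
\begin{equation}\label{eq:few}
\text{a weak path contains fewer than $|M|^2$ non-recurrent cuts.}
\end{equation}

For a track and an instant $t$ in row $n$, let
\[
\cut(t)=\bigl(h([n,t)),\ h(\{t\}),\ h((t,n+1))\bigr).
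\]
The cuts at any finite set of instants of a row that includes all its timestamps
form a path for the value of the row. In the same way, the rows themselves give
a path for the value of the track.

A \emph{frame} is a tuple $F=(\lambda;c_{-K},\dots,c_K;\varrho)$ of two elements
of $M$ and $2K+1$ cuts. The frame at $t$ has $c_i=\cut(t+i)$,
$\lambda=h((-\infty,n-K))$ and $\varrho=h([n+K+1,\infty))$. The \emph{outer cut}
of $F$ is $(\lambda,\pi,\varrho)$, where $\pi$ is the product of the values of
$c_{-K},\dots,c_K$. The frame is \emph{recurrent} if its outer cut and all the
$c_i$ are recurrent.

A frame $F$ and a marking $\mu$ whose product is the middle entry of $c_0$
determine a view. We write $\psi(F,\mu)$ for its truth value. Every such pair
occurs in some track, because $h$ is onto.

Let $0<|j|\le K$, and write $F[c]$ for $F$ with $c_j=(l,m,r)$ replaced by $c$.
The pair $(F,\mu)$ is \emph{$j$-sensitive} if
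\[
\psi(F[(lm,1,r)],\mu),\qquad\psi(F,\mu),\qquad\psi(F[(l,1,mr)],\mu)
\]
are not all equal. A position is $j$-critical exactly when its frame and marking
are $j$-sensitive. No position is $j$-critical for $|j|>K$. The next lemma thus
makes punctuality decidable.

\begin{lemma}\label{lem:char}
The modality $\psi$ is $j$-punctual if and only if some pair $(F,\mu)$ with $F$
recurrent is $j$-sensitive.
\end{lemma}
\begin{proof}
Put $N=(2K+1)|M|^2$. An outer cut is non-recurrent only if one of its $2K+1$
rows gives a non-recurrent cut in the path of rows. By (\ref{eq:few}), fewer
than $N$ rows of a track have a non-recurrent outer cut. By (\ref{eq:few})
again, a row has fewer than $N$ instants $t$ for which some $\cut(t+i)$ with
$|i|\le K$ is non-recurrent. So if $\psi$ is $j$-punctual, some $j$-critical
position has a recurrent frame.

For the converse we construct tracks in which a given recurrent frame $F$ occurs
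many times. Write $c_i=(l_i,m_i,r_i)$. Let $z_i$ witness (\ref{eq:rec}) for
$c_i$, and let $z$ witness it for the outer cut $(\lambda,\pi,\varrho)$. Fix
$0<s_1<\dots<s_W<1$. A \emph{slab centred at row $n$} is filled as follows.
\begin{itemize}
\item For $|i|\le K$, row $n+i$ begins with a word of value $l_i$. Then, for
each $w=1,\dots,W$, it has a word of value $m_i$ at the instant $n+i+s_w$,
followed shortly afterwards by a word of value $z_i$. It ends with a word of
value $m_ir_i$. For $i=0$, the word at $n+s_w$ is chosen so that one of its
positions has marking $\mu$.
\item Row $n+K+1$ holds a word of value $z$.
\end{itemize}
Place any number of slabs consecutively, with period $P=2K+2$. Put a word of
value $\lambda$ in an earlier row and a word of value $\pi\varrho$ in a later
row.

We have $l_i(m_iz_i)=l_i$ and $(z_im_i)r_i=r_i$. Hence row $n+i$ has value
$l_im_ir_i$, and $\cut(n+i+s_w)=c_i$. The rows before the slab have value
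$\lambda(\pi z)^a=\lambda$, and the rows after row $n+K$ have value
$(z\pi)^b\varrho=\varrho$, for some $a,b$. So the frame at every $n+s_w$ is $F$.
If $(F,\mu)$ is $j$-sensitive, all the chosen positions are $j$-critical. \qed
\end{proof}

\begin{lemma}\label{lem:inv}
Suppose that $c_j$ and $c$ are recurrent cuts with equivalent sources. Then
$\psi(F,\mu)=\psi(F[c],\mu)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $F$ is recurrent and $\psi$ is not $j$-punctual;
\item[(b)] $\psi$ is monotone at $j$.
\end{enumerate}
Moreover, a modality that is monotone at $j$ is not $j$-punctual.
\end{lemma}
\begin{proof}
Let $c'=(l,m,r)$ be any recurrent cut whose source is equivalent to that of
$c_j$. We claim that $(F[c'],\mu)$ is not $j$-sensitive. In case (a), the frame
$F[c']$ is recurrent and Lemma~\ref{lem:char} applies. In case (b), take $z$ as
in (\ref{eq:rec}). The cut $(lm,z,mr)$ leads from $(lm,r)$ back to $(l,mr)$.
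Monotonicity, applied to this cut and to $c'$, gives opposite inequalities
between the values at $(l,1,mr)$ and $(lm,1,r)$. These two values are therefore
equal, and the value at $c'$ lies between them.

By the claim, we may replace $c_j$ and $c$ by the trivial cuts at their sources.
These two states are equivalent, so they are the source and the target of one
recurrent cut. The claim for that cut gives the equality. The last statement
follows from the claim in case (b) and Lemma~\ref{lem:char}. \qed
\end{proof}

\section{Satisfiability Checking}\label{sec:upper}

Fix $\varphi\in\MITL[\Oc]$. We treat the $\U_I$ and $\Sn_I$ of $\MITL$ as
members of $\Oc$; they are not punctual. Choose one radius $K$ for all
modalities of $\varphi$. We shall describe a model row by row, and show that
most instants can be forgotten on passing from one row to the next.

\begin{enumerate}
\item \emph{Flattening}. Let $\Delta$ consist of the sets of subformulae that
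respect the Boolean connectives. A timed word with letters in $\Delta$ is
\emph{correct} if each modal subformula belongs to exactly those letters at
which its modality is true on the track of its arguments. By induction on
subformulae, $\varphi$ is satisfiable if and only if some correct word begins
with a letter containing $\varphi$.

Each modal subformula gives a morphism from $\Delta^*$ to the monoid of its
presentation. Add a morphism to a three-element monoid which tells whether a
word is empty, begins with a letter containing $\varphi$, or begins with another
letter. From now on $h$ is the product of all these morphisms and $M$ is its
image. Only the empty word has value $1$. The values of the words whose first
letter contains $\varphi$ are called \emph{accepting}. Frames over $M$ project
to frames of each presentation, and projection preserves $\sim$ and recurrence.

A frame $F$ is \emph{valid} if some word $w\in\Delta^*$, possibly empty,
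satisfies two conditions. First, $h(w)$ is the middle entry of $c_0$. Second,
each letter of $w$, with its marking $\mu$ in $w$, contains exactly those modal
subformulae whose modality is true on $(F,\mu)$.

\item \emph{Describing a row}. A \emph{description} has a \emph{header}
$(\lambda;\pi_{-2K},\dots,\pi_{2K};\varrho)$ of elements of $M$, and a finite
sequence of \emph{columns} $(c_{-2K},\dots,c_{2K})$ of cuts. We require:
\begin{itemize}
\item[\textbf{D1}] For each $j$, the cuts $c_j$ of the columns form a weak path
for $\pi_j$. For $j=0$ they form a path.
\item[\textbf{D2}] The \emph{claimed frame} of each column is valid. This frame
is
\[
(\lambda\pi_{-2K}\cdots\pi_{-K-1};\ c_{-K},\dots,c_K;\
\pi_{K+1}\cdots\pi_{2K}\varrho).
\]
\end{itemize}

\item \emph{Linking rows}. The \emph{entry} of a description is obtained by
dropping the index $2K$ and absorbing $\pi_{2K}$ into $\varrho$. Its \emph{exit}
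is obtained by dropping the index $-2K$ and absorbing $\pi_{-2K}$ into
$\lambda$. After renumbering, each is an \emph{interface}: a header
$(\lambda;\pi_1,\dots,\pi_{4K};\varrho)$ with a sequence of columns of $4K$
cuts.

An interface is \emph{rigid} if the cut $(\lambda,\pi_1\cdots\pi_{4K},\varrho)$
is not recurrent. A column of an interface is \emph{loose} if the interface is
not rigid and all cuts of the column are recurrent. The \emph{core} of an
interface is what remains when its loose columns are deleted.

A \emph{chain} is a sequence $D_0,\dots,D_N$ of descriptions such that:
\begin{itemize}
\item in $D_0$ we have $\lambda=1$ and $\pi_j=1$ for $j<0$, and the product of
the header is accepting;
\item in $D_N$ we have $\varrho=1$ and $\pi_j=1$ for $j>0$;
\item for $n<N$, the exit of $D_n$ and the entry of $D_{n+1}$ have the same
header and the same core.
\end{itemize}
The chain is \emph{shrinking} if the entry of $D_{n+1}$ is always obtained from
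the exit of $D_n$ by deleting loose columns. It is \emph{expanding} if that exit
is always obtained in this way from that entry.
\end{enumerate}

\begin{lemma}\label{lem:chain}
If $\varphi$ is satisfiable, there is a chain that is both shrinking and
expanding. Conversely, $\varphi$ is satisfiable in each of the following cases:
\begin{enumerate}
\item[(i)] there is a chain, and no modality of $\varphi$ is punctual;
\item[(ii)] there is a shrinking chain, and no modality of $\varphi$ is
future-punctual;
\item[(iii)] there is an expanding chain, and no modality of $\varphi$ is
past-punctual.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a correct word with accepting value, contained in rows $0,\dots,N$. For
each fractional part $s$ of a timestamp, in increasing order, give $D_n$ the
column $(\cut(n+j+s))_{|j|\le2K}$. Take the true values as headers. This is a
chain in which adjacent exits and entries are equal. We turn to the converse.

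\smallskip\noindent 1) \emph{Construction of a timed word}. Match the columns of
$D_n$ with those of $D_{n+1}$, along the common core in case (i) and along the
given deletion in the other cases. Each matching preserves order, matched
columns are equal in the interface, and only loose columns are unmatched.

Proceeding from $D_0$ to $D_N$, label the columns of each $D_n$ by increasing
numbers in $(0,1)$. A column matched with one of $D_{n-1}$ inherits its label.
Every other column gets a number not used before. Let $C_n$ be the set of labels
of $D_n$. For each $s\in C_n$, put at time $n+s$ a word that witnesses the
validity of the claimed frame of that column.

The path condition in D1 shows that row $n$ has the value $\pi_0$ given by
$D_n$. It also shows that $\cut(n+s)$ is the cut $c_0$ of column $s$, for every
$s\in C_n$. By the conditions on headers, every header now lists the true values
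of its rows, of the earlier rows and of the later rows. In particular the whole
word has an accepting value.

\smallskip\noindent 2) \emph{Comparing claimed and true cuts}. Fix $n$ and
$s\in C_n$. Let $F$ be the claimed frame, with cuts $c_j$, and let
$c_j^*=\cut(n+j+s)$. The true frame at $n+s$ has the same $\lambda$ and
$\varrho$ as $F$. Suppose that $c_j\ne c_j^*$, where $|j|\le K$. Then
$0\le n+j\le N$, since in an empty row both cuts have value $1$ and so equal
$(1,1,1)$.

The interfaces between $D_k$ and $D_{k+1}$ speak about rows
$k+1-2K,\dots,k+2K$. So every interface between $D_n$ and $D_{n+j}$ speaks about
all of the rows $n-K,\dots,n+K$. If column $s$ were matched all the way to
$D_{n+j}$, we would have $c_j=c_j^*$. Hence it is loose in one of these
interfaces, and $s\notin C_{n+j}$. This has three consequences.
\begin{itemize}
\item The frame $F$ is recurrent. Its cuts belong to a loose column. The source
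and target of its outer cut lie, in the order $\preceq$, between those of the
recurrent cut of the interface.
\item In case (ii) we have $j>0$, and in case (iii) we have $j<0$. So in every
case no modality of $\varphi$ is $j$-punctual.
\item The cut $c_j^*$ is trivial, since no position has timestamp $n+j+s$.
\end{itemize}

Now compare the $j$-th cuts of $D_n$ with the true cuts of row $n+j$. A column
whose cut for that row is non-recurrent is not loose in any interface between
$D_n$ and $D_{n+j}$. So the two sequences have the same non-recurrent cuts, at
the same labels. Both are weak paths for the value $\pi$ of the row. Therefore
the sources of $c_j$ and $c_j^*$ are both equivalent to the target of the last
non-recurrent cut before $s$, or to $(1,\pi)$ if there is none.

\smallskip\noindent 3) \emph{Correctness}. Replace the wrong cuts $c_j$ by
$c_j^*$, one at a time. The frame remains recurrent, and by
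Lemma~\ref{lem:inv}(a) no modality changes its value on any marking. The letters
placed at $n+s$ are thus correct for the true frame. \qed
\end{proof}

\begin{proof}[Upper bounds of Theorem~\ref{thm:main}]
Put $\beta=4K|M|^2$. By (\ref{eq:few}), the core of a non-rigid interface has at
most $\beta$ columns. Applying (\ref{eq:few}) to the path of rows given by the
headers, we also see that at most $\beta$ links of a chain are rigid.

A \emph{block} is a sequence of at most $\beta+1$ descriptions in which each
exit equals the next entry. At a rigid link the exit and the entry are equal, so
every chain splits into blocks at its non-rigid links. All descriptions of a
block have the same number of columns. We can therefore read a block as a single
word, whose letters are tuples of corresponding columns.

For given headers, the blocks are recognised by a finite automaton. It remembers
the current state of each of the at most $(\beta+1)(4K+1)$ paths and weak paths,
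and checks D1, D2 and the equality of interfaces. If $\Oc$ is small, then $K$,
$|M|$ and $|\Delta|$ are at most exponential in $|\varphi|$. Headers, letters
and automaton states then have exponential length. Transitions can be checked in
exponential space, because both $\sim$ and validity are reachability questions
on $M\times M$.

\smallskip\noindent\emph{Case 1}. We search for a chain, one block at a time.
Between blocks we store only the header and the core of the current non-rigid
interface. We guess the headers of the next block and then its letters. While
running the automaton, we compare the core of its entry with the stored core and
record the core of its exit. The first and last blocks must meet the boundary
conditions instead. This takes nondeterministic exponential space, so
Lemma~\ref{lem:chain} and Savitch's theorem give $\EXP$.

\smallskip\noindent\emph{Case 2}. Suppose that no modality is future-punctual.
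We build a lossy channel machine that searches for a shrinking chain. Between
blocks, the channel holds the columns of the current exit followed by an end
marker. The control holds its header and its number of non-loose columns, which
is at most $\beta$.

In one round the machine guesses the next block letter by letter and runs the
automaton. It reads the columns of the entry from the channel and writes those
of the new exit. After reading the end marker it writes a new one. It then
checks that the number of non-loose columns read equals the stored number. The
first block reads nothing and the last block writes nothing.

A run that loses the end marker or a non-loose column cannot succeed. Loose
columns may be lost freely. So the machine reaches its final state exactly when
there is a shrinking chain. If instead no modality is past-punctual, we search
for an expanding chain in the same way, from $D_N$ back to $D_0$.

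The machine is computable from the presentations, and in elementary time if
$\Oc$ is small. Theorem~\ref{thm:known}(2) gives the bound $\Fw$ for small
families, and decidability of cases 1 and 2 in general. \qed
\end{proof}

\begin{proof}[Proposition~\ref{prop:strict}]
Let $L$ consist of the words that have an initial position, say at time $0$,
then $p$-positions at times $0<s_1<\dots<s_N<1$, and then $q$-positions at times
$1+s_1,\dots,1+s_N$.

Regard $\psi_+(q)=\Diamond_{[1,1]}q\wedge\Box_{(2,\infty)}\neg q$ as a single
modality, and let $\psi_-$ be its mirror image. Every critical position of
$\psi_+$ lies between one and two time units before the last $q$. So $\psi_+$ is
not punctual, and neither is $\psi_-$. In $\MITL$ we can say that the
$p$-positions lie in $(0,1)$ and the $q$-positions in $(1,2)$, with distinct
timestamps. Adding $\Box(p\to\psi_+(q))\wedge\Box(q\to\psi_-(p))$ defines $L$.

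Suppose that $\varphi$ defines $L$ and that its modalities are monotone at every
$j<0$. Take the correct labelling of a word of $L$ with $N>|M|^4$. Let $a_w$ and
$b_w$ be the sources of $\cut(1+s_w)$ and $\cut(s_w)$. There are $w<w'$ with
$a_w=a_{w'}$ and $b_w=b_{w'}$. Insert a copy of the labelled $q$-positions
$w,\dots,w'-1$ just before time $1+s_w$.

Since $a_w=a_{w'}$, the old positions keep their frames. Each new position has
the frame of its original except at index $-1$. There it has the trivial cut at
$b_w$, while the original has a recurrent cut with source equivalent to $b_w$.
By Lemma~\ref{lem:inv}(b), the new word is correct. It satisfies $\varphi$ but
has more $q$-positions than $p$-positions, a contradiction. If the modalities
are monotone at every $j>0$, duplicate $p$-positions instead. \qed
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We show that any punctual modality can copy the contents of one row to another,
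up to insertions. Apart from that modality we use only future $\MITL$. Fresh
propositions can encode an accepting run of a finite automaton, so we may impose
any regular condition on the letters. Using
$\mathit{false}\U_{(0,\infty)}\mathit{true}$, such a condition can also test
whether consecutive timestamps differ.

A \emph{grid word} has positions marked as \emph{ticks} and as
\emph{separators}. Its first and last positions are ticks, every tick is a
separator, and no separator shares its timestamp with another position. Every
tick but the last satisfies
\[
(\neg\mathit{tick}\U_{(0,1]}\mathit{tick})\wedge
(\neg\mathit{tick}\U_{[1,\infty)}\mathit{tick}).
\]
After a translation, the ticks mark consecutive integers starting from $0$. A
\emph{cell} is the open interval between two consecutive separators.

A \emph{layer} $X$ over an alphabet $A$ gives each cell a colour in
$A\cup\{\sharp\}$ or leaves it blank. The colours in each row $n$ must spell a
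word $a_1\sharp\cdots a_k\sharp$ with $a_i\in A$, and we put
$X_n=a_1\cdots a_k$. Outside the grid, $X_n$ is empty. Colours are recorded by
propositions at the separator that opens the cell. We write $u\sqsubseteq v$ if
$u$ is a scattered subword of $v$.

\begin{lemma}\label{lem:copy}
Let $\psi$ be $j$-punctual with radius $K$, and let $P=2K+2$. For layers $X$ and
$Y$ we can construct a formula $\cpy_j(X,Y)$, using $\psi$ and fresh
propositions, with the following properties.
\begin{enumerate}
\item[(a)] In every grid word that satisfies it, $X_n\sqsubseteq Y_{n+j}$ for
all $n$.
\item[(b)] Suppose that all rows of a grid word are divided into cells in the
same way. Suppose that $X$ is blank in the first and last cell of each row, and
in the first and last $P$ rows. Suppose also that whenever a cell $J$ has
$X$-colour $c$, the cell $J+j$ has $Y$-colour $c$. Then the formula can be
satisfied by adding positions inside cells and interpreting the fresh
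propositions.
\end{enumerate}
Several such formulae can be satisfied together if each meets the conditions of
(b).
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:char} there is a $j$-sensitive pair $(F,\mu)$ with $F$
recurrent. Let $c_j=(l,m,r)$, let $z_j$ be as in (\ref{eq:rec}), and put
$e=mz_j$. Then
\begin{equation}\label{eq:absorb}
le=l\qquad\text{and}\qquad e(mr)=mr.
\end{equation}

\noindent 1) \emph{The formula}. For each colour $c$ and each residue $a$ modulo
$P$, take two tuples $\bar p,\bar q$ of fresh propositions, false at separators.
Each tuple defines a track. So does their componentwise disjunction
$\bar p\vee\bar q$. Call a cell \emph{occupied} if some proposition of $\bar q$
holds in it. We require:
\begin{itemize}
\item[\textbf{C1}] Each occupied cell has $Y$-colour $c$ and lies in a row
congruent to $a+j$. In this cell $\bar p$ is everywhere false and $\bar q$ has
value $e$. The values of $\bar p$ in the same row, before and after the cell,
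are $l$ and $mr$.
\item[\textbf{C2}] Each cell of $X$-colour $c$ in a row congruent to $a$
contains a position at which $\psi(\bar p)$ and $\psi(\bar p\vee\bar q)$ differ.
\end{itemize}
Condition C1 is regular. So is C2, once a witness proposition marks the
positions where the two formulae differ.

\smallskip\noindent 2) \emph{Proof of (a)}. Let $t$, in row $n$, be the
timestamp of a position given by C2. We claim that $t+j$ lies in an occupied
cell. By C1 and (\ref{eq:absorb}), the tracks $\bar p$ and $\bar p\vee\bar q$
give the same value to every row. As $P>2K$, they coincide in the rows $n+i$
with $|i|\le K$ and $i\ne j$.

If $t+j$ lies in no occupied cell, the two tracks also have the same cut there.
Indeed, the factors $e$ before $t+j$ can be deleted from left to right using
$le=l$, and those after it from right to left using $e(mr)=mr$. The two tracks
then give our position the same frame and marking, contrary to C2.

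We have thus mapped each cell of $X$-colour $c$ in row $n$ to a cell of
$Y$-colour $c$ in row $n+j$. The map is weakly increasing. Consecutive coloured
cells of $X$ have different colours, because of the symbols $\sharp$. So the map
is strictly increasing, and $X_n\sqsubseteq Y_{n+j}$.

\smallskip\noindent 3) \emph{Proof of (b)}. Fix $c$ and $a$. Use the
construction in Lemma~\ref{lem:char}, with slabs centred at the rows congruent
to $a$, apart from the first and last $P$ rows. Let $s_1,\dots,s_W$ be the
midpoints of the inner cells of row $0$. Put the words for $l_i$ and $m_ir_i$ in
the first and last cells of their row, and keep each word for $z_i$ in the same
cell as the preceding $m_i$. The words for $z$, $\lambda$ and $\pi\varrho$ are
also placed inside cells.

Modify row $n+j$ of the slab centred at $n$. Keep the factor $m_jz_j$ at $s_w$
only if the cell containing $n+s_w$ has $X$-colour $c$. Write these factors on
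$\bar q$, and everything else on $\bar p$. Then C1 holds. By (\ref{eq:absorb}),
the omissions change neither the values of the rows nor the cuts at the
remaining $s_w$.

In a cell of $X$-colour $c$ in row $n$, the position with marking $\mu$ has
frame $F$ on $\bar p\vee\bar q$, and frame $F[(l,1,mr)]$ on $\bar p$. If $\psi$
distinguishes these frames, C2 holds. Otherwise, by sensitivity, it
distinguishes $F[(lm,1,r)]$ from $F[(l,1,mr)]$. We then move each word of value
$m$ on $\bar q$ slightly to the left, and again C2 holds.

Positions added for one pair of tuples carry the letter $\emptyset$ on all other
tracks, and $h(\emptyset)=1$. So the constructions for different colours,
residues and formulae do not interfere. The propositions encoding automaton runs
are interpreted last. \qed
\end{proof}

\begin{proof}[Lower bounds of Theorem~\ref{thm:main}]
Case 1 is Theorem~\ref{thm:known}(1). For the other cases, fix a channel
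machine. Encode the configuration with control state $q$ and channel contents
$w$ by any word in $b^*qwb^*$, where $b$ is a padding symbol.

Let $T$ contain the pairs of encodings of equal length that are identical or
related by one transition. Reading $x$ turns $b^kqxwb^{k'}$ into
$b^{k+1}q'wb^{k'}$. Writing $x$ turns $b^kqwb^{k'+1}$ into $b^kq'wxb^{k'}$. As a
language of pairs of letters, $T$ is regular.

A \emph{computation} is a sequence $(u_0,v_0),\dots,(u_N,v_N)$ in $T$, where
$u_0$ encodes the initial configuration and $v_N$ contains the final state. The
lossy machine reaches its final state exactly when some computation has
$u_{k+1}\sqsubseteq v_k$ for all $k<N$. The machine without losses does so
exactly when some computation has $u_{k+1}=v_k$ for all $k<N$. In both cases it
is enough to start with sufficient padding.

We store $u_k$ and $v_k$ in the same cells of two layers $U$ and $V$, in row
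$n_0+kd$, and leave all other rows blank. Here $d\ne0$ is a fixed integer and
$n_0$ is arbitrary. It is a regular condition that the layers hold a computation
in this way. Let $U'$ be $U$ with $u_0$ erased, and let $V'$ be $V$ with $v_N$
erased.

\smallskip\noindent\emph{Case 2}. Let $\psi$ be $j$-punctual. Take $d=-j$ and
add $\cpy_j(U',V)$. By Lemma~\ref{lem:copy}(a), a model gives a computation with
$u_{k+1}\sqsubseteq v_k$. Conversely, given such a computation, divide all rows
alike. Store $u_{k+1}$ in the translates of the cells of $v_k$ into which it
embeds, together with their $\sharp$-cells. Add blank margins and apply
Lemma~\ref{lem:copy}(b). Theorem~\ref{thm:known}(2) now gives $\Fw$-hardness.

\smallskip\noindent\emph{Case 3}. Suppose we have a $j$-punctual and a
$j'$-punctual modality, with $j<0<j'$. Take $d=|j|j'$. A sequence of $j'$
formulae $\cpy_j$, leading from $U'$ to $V$ through auxiliary layers, enforces
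$u_{k+1}\sqsubseteq v_k$. A sequence of $|j|$ formulae $\cpy_{j'}$, leading from
$V'$ to $U$, enforces $v_k\sqsubseteq u_{k+1}$. So every model gives a
computation without losses. Conversely, such a computation can be stored with
all its words in the same cells of their rows. The auxiliary layers are then
translates of $U'$ and $V'$, and Lemma~\ref{lem:copy}(b) gives a model. Hence
satisfiability is undecidable. \qed
\end{proof}

\section{Counting with Arbitrary Constraints}\label{sec:count}

We now prove Theorem~\ref{thm:count}. In this section $e$ ranges over the unit
vectors of $\N^k$. A relation $R$ is recognisable exactly when there are $T$ and
$p\ge1$ such that, for every $e$, adding $pe$ does not affect membership in $R$
once the coordinate in direction $e$ is at least $T$.

If $R$ is a threshold relation, then $\C^R_I$ is a Boolean combination of
modalities $\C^{\ge n}_I$, and Corollary~\ref{cor:ct} applies.

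Let $R$ be any other recognisable relation. The $\C^R_I$ form a small family of
regular modalities, none of them past-punctual. There are $d$ and $e$ such that
the truth of $d+ne\in R$ changes infinitely often with $n$, since otherwise we
could take $p=1$. Put positions that contribute $d$ at time $1$, positions that
each contribute $e$ at times $1+s_1<\dots<1+s_W<2$, and empty letters at times
$s_1,\dots,s_W\in(0,1)$. The position at $s_w$ is $1$-critical for
$\C^R_{(0,1)}$ whenever $R$ separates $d+(w-1)e$ from $d+we$. Repeating this
pattern every two rows shows that $\C^R_{(0,1)}$ is $1$-punctual. So case 2 of
Theorem~\ref{thm:main} applies.

It remains to treat a non-recognisable $R$. Fix as many coordinates as possible
to constants while keeping the relation on the remaining coordinates
non-recognisable, and call this relation $R$ again. Fixing any further
coordinate now gives a recognisable relation. For a unit vector $e$, the
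\emph{gap} of a pair $(d,d')$ is the least $n$ such that exactly one of $d+ne$
and $d'+ne$ lies in $R$, or $\infty$ if there is none.

\begin{lemma}\label{lem:gap}
There is a unit vector $e$ such that for all $c\in\N^k$ and $m\in\N$, some pair
$d,d'\ge c$ has gap $m$.
\end{lemma}
\begin{proof}
Let $S(c,e)$ be the set of sequences of truth values $(d+ne\in R)_{n\ge0}$ with
$d\ge c$. It is closed under dropping the first term. Suppose that for some $c$
it is finite for every $e$. Then all these sequences have a common threshold and
period, so $R\cap(c+\N^k)$ is recognisable. The rest of $\N^k$ is covered by
finitely many hyperplanes on which one coordinate is constant, and $R$ is
recognisable on each. This makes $R$ recognisable, a contradiction.

So for every $c$ some $S(c,e)$ is infinite. These sets shrink as $c$ grows, so
one $e$ works for all $c$. An infinite set of sequences contains two distinct
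sequences that agree on their first $m$ terms. Dropping equally many initial
terms from both makes the gap exactly $m$. \qed
\end{proof}

\begin{lemma}
If $R$ is not recognisable, then $\MITL$ extended with $\C^R_{(0,1)}$ is
undecidable.
\end{lemma}
\begin{proof}
1) \emph{Register machines}. Consider nondeterministic machines with finitely
many registers over $\N^k$. An instruction adds a unit vector to a register or
tests whether a register lies in $R$. The coordinates fixed above are set once,
at the start.

Write a run from right to left, one instruction per position, with strictly
increasing timestamps in $[0,1)$. Let $p_{x,a}$ mark the additions to coordinate
$a$ of register $x$. Then $\C^R_{(0,1)}(p_{x,1},p_{x,2},\dots)$ tests the
current contents of $x$. All other conditions on a halting run are expressible
in $\MITL$. It is therefore enough to simulate two-counter machines, whose
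halting problem is undecidable.

\smallskip\noindent 2) \emph{Representing a counter}. Take $e$ from
Lemma~\ref{lem:gap}. A \emph{step} on a pair of registers adds $e$ to both. We
can test whether the gap of a pair is zero, and a step lowers a positive finite
gap by one.

Each counter uses two \emph{banks}. A bank has two pairs of registers, called
\emph{store} and \emph{check}. In the \emph{idle} bank the two pairs have equal
contents. In the \emph{active} bank the gap of the store is the counter value
$m$, and $m$ steps take the store to the contents of the check. Initially we
load both pairs of the active bank with the same guessed contents and test that
the gap is zero. Zero tests and decrements act on the active store.

\smallskip\noindent 3) \emph{Incrementing}. Add guessed vectors to the idle
bank, keeping its two pairs equal. Step its check together with the active store
until the latter has gap zero, and then step that check once more. Require that
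the check has gap zero at this moment and not before.

This succeeds exactly when the guessed gap was $m+1$, and Lemma~\ref{lem:gap}
provides such a guess. Afterwards the two pairs of the active bank are equal,
and the other bank represents $m+1$. The banks exchange roles, and the
simulation is exact. \qed
\end{proof}

The same proof applies when the threshold of $\UT$ is replaced by $R$: with a
dummy last position, an until that counts up to that position performs the test.
If $R$ is recognisable, this until is a regular future modality. So $\CTMTL$
remains decidable with $R$ as a constraint in $\C$, in $\UT$, or in both, if and
only if $R$ is recognisable.

\section{Discussion and Related Work}

Our starting point is the decidability theorem of \cite{KMP16}, which builds on
the treatment of non-punctual past in \cite{MKP14}. The closest later results
are those on rational expressions \cite{KMP17}, non-adjacency \cite{KMMP21} and
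partial adjacency \cite{KMNP24}. These papers also prove hardness for particular
logics. Modulo counting makes $\MITL$ $\Fw$-hard \cite{KMP17}, and one-variable
$\TPTL$ with open constraints and past is undecidable \cite{KMNP24}.
Theorem~\ref{thm:main} replaces such individual results by one criterion.
Exponential space bounds for logics close to $\CTMITL$ appear in
\cite{Rab10,Ho19,KMP17,KMMP21}, and we view Corollary~\ref{cor:ct} as a
by-product of the classification.

Several ideas in the proofs come from earlier work. Flattening and
relativisation are used as in \cite{MKP14,KMP16}. Encoding faulty channels in
successive unit intervals is the method of \cite{OW07}. Copying without singular
intervals, by forcing a modality to alternate, is done for specific modalities
in \cite{KMP17,KMNP24}. Stacking boundedly many unit intervals into one word, as
in our blocks, is familiar from \cite{BMOW07,ORW09}. The bound (\ref{eq:few}) is
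the usual argument on chains in a finite monoid.

B\`es \cite{Bes13} proved that every non-recognisable cardinality relation makes
weak monadic second-order logic undecidable. The negative part of
Theorem~\ref{thm:count} is an analogue for temporal logic, where sets can only
be guessed existentially and only suffixes are counted. Particular cases were
known, such as differences of counts \cite{LMP10} and majority \cite{BM21}.

The classification concerns finite, weakly monotonic timed words in the
pointwise semantics. Its upper bounds carry over to strictly monotonic words,
which are definable in $\MITL$. Its lower bounds use the ability of a modality
to ignore positions where none of its arguments holds. We have not classified
infinite words, modalities that use several clocks at once, or non-regular
modalities other than those of Section~\ref{sec:count}.

\end{document}
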